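\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\def\K{{\bf K}}
\def\eps{{\varepsilon}}
\def\bE{{\mathbb E}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\qed{{\hfill $\Box$ \bigskip}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the small time asymptotics for\\ Brownian motion with singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Varadhan type asymptotics and the small time large deviation principle of Chen, Fang and Zhang for Brownian motion on $\bR^d$, $d\geq 3$, whose drift is a measure in the Kato class. A quadratic version of Khasminskii's lemma controls the drift, and one application of H\"older's inequality then gives the upper and the lower bound for the transition density together.
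\end{abstract}

\section{Introduction}

Let $p(t,x,y)$ be the heat kernel of a uniformly elliptic operator $\frac12\sum_{i,j}a_{ij}\partial_i\partial_j$ on $\bR^d$ with bounded, uniformly H\"older continuous coefficients. A classical theorem of Varadhan \cite{V} says that
\begin{equation}\label{e:1.1}
\lim_{t\downarrow 0}t\log p(t,x,y)=-d(x,y)^2/2,
\end{equation}
where $d(x,y)$ is the distance in the Riemannian metric $(a_{ij})^{-1}$. Norris \cite{N} proved this formula for divergence form operators with measurable coefficients. A version with sets in place of points holds for symmetric local Dirichlet forms \cite{AH} and for certain lower order perturbations of them \cite{HM}.

Chen, Fang and Zhang \cite{CFZ} proved \eqref{e:1.1} for the diffusion with formal generator $\frac12\Delta+\mu\cdot\nabla$, where $\mu=(\mu_1,\dots,\mu_d)$ is a vector of signed measures. The purpose of this note is to give a simpler proof of their theorem under the same hypotheses. Throughout, $d\geq 3$ and every $\mu_i$ belongs to the following class.

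\begin{definition}\rm
The Kato class $\K_{d,1}$ consists of the signed measures $\nu$ on $\bR^d$ whose total variation $|\nu|$ satisfies
$$
\lim_{\rho\downarrow 0}\,\sup_{x\in\bR^d}\int_{|x-y|\leq\rho}|x-y|^{1-d}\,|\nu|(dy)=0 .
$$
\end{definition}

The drift is defined by mollification, as in Bass and Chen \cite{BC}. Take a smooth, compactly supported probability density $\varphi$, and let $\varphi_n(x)=2^{nd}\varphi(2^nx)$ and $b^{(n)}=\varphi_n*\mu$.

\begin{definition}\label{D:1.2}\rm
Laws $\{\bP_x,\,x\in\bR^d\}$ on $C([0,\infty),\bR^d)$ form a Brownian motion with drift $\mu$ if, under $\bP_x$, the coordinate process can be written as
$$
X_t=x+W_t+A_t
$$
with the following properties:
\begin{itemize}
\item[(a)] $\int_0^tb^{(n)}(X_s)ds\to A_t$ in probability, uniformly on bounded time intervals;
\item[(b)] for some subsequence $\{n_k\}$ and all $t>0$, $\sup_k\int_0^t|b^{(n_k)}(X_s)|ds<\infty$ a.s.;
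\item[(c)] $W$ is a standard $d$-dimensional Brownian motion with $W_0=0$.
\end{itemize}
\end{definition}

We start from the same two facts about $X$ as \cite{CFZ}. By \cite{BC}, the process exists, is unique in law and is a conservative Markov process. By Kim and Song \cite{KS}, it has a jointly continuous transition density $q$, and there is a constant $K\geq 1$ such that
\begin{equation}\label{e:1.2}
K^{-1}t^{-d/2}\exp\Big(-\frac{K|x-y|^2}{2t}\Big)\leq q(t,x,y)\leq Kt^{-d/2}\exp\Big(-\frac{|x-y|^2}{2Kt}\Big)
\end{equation}
for $0<t\leq 1$ and $x,y\in\bR^d$. The main theorem of \cite{CFZ} is that
\begin{equation}\label{e:1.3}
\lim_{t\downarrow 0}t\log q(t,x,y)=-\frac{|x-y|^2}{2},
\end{equation}
uniformly when $|x-y|$ stays bounded. Bounds of the form \eqref{e:1.2} do not determine this limit, since they also hold for Brownian motion run at any constant speed. Feng and Zhao \cite{FZ} even construct a time-dependent drift for which two-sided Gaussian bounds hold and the Euclidean Varadhan formula fails.

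The proof of \eqref{e:1.3} in \cite{CFZ} has three parts. The Laplace transform of $A$ is estimated by an induction over all moments. The upper bound comes from a perturbation series for $q$, a convolution inequality for Gaussian kernels and an approximation of the heat kernel. The lower bound comes from a small ball estimate and from splitting off a short final time interval, a device that goes back to \cite{V}. The closest later work is that of Ren, Yang and Zhang \cite{RYZ} on kinetic equations. They use this splitting for both bounds, and we follow them in doing so. They evaluate the resulting expectations, for fixed endpoints, through a large deviation principle, Varadhan's integral lemma and a limit of variational problems. Their estimate of the drift assumes that its square is in a Kato class, so it is not available for singular measures.

Our proof has two steps. In Section \ref{S:2} we show that, for every $L>0$,
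\begin{equation}\label{e:1.4}
\sup_{x\in\bR^d}\bE_x\exp\Big(\frac Lt\sup_{s\leq t}|A_s|^2\Big)\leq 2\qquad\hbox{for all small }t .
\end{equation}
Such a bound can also be deduced from the moment estimates of \cite{CFZ}; see L\^e \cite{L} for general results of this type. We get it directly, by adapting the familiar absorption proof of Khasminskii's lemma \cite{Kh} to the exponential of a square. The large deviation principle of \cite{CFZ} is an immediate consequence. In Section \ref{S:3} we use \eqref{e:1.4} and H\"older's inequality to compare Gaussian averages of $X$ and of $x+W$. (H\"older's inequality with an exponent near $1$ is commonly applied to a Girsanov density for a similar purpose; see the introduction of \cite{HM}.) The comparison is symmetric in the two processes, so it gives both halves of \eqref{e:1.3}, with no series expansion and no large deviation theory. It shows in fact that, for small $t$ and all $x,y$, the constant $K$ in both exponents of \eqref{e:1.2} can be replaced by any number larger than $1$, at the cost of changing the prefactors.

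\section{Small time large deviations}\label{S:2}

We first put the Kato condition in its usual parabolic form. Write $|\mu|=\sum_{i=1}^d|\mu_i|$, and for $0<T\leq 1$ set
$$
g_T(z)=K\int_0^Ts^{-(d+1)/2}e^{-|z|^2/(2Ks)}ds,\qquad
\kappa(T)=\sup_{x\in\bR^d}\int_{\bR^d}g_T(x-y)\,|\mu|(dy).
$$
Then
\begin{equation}\label{e:2.1}
\lim_{T\downarrow 0}\kappa(T)=0 .
\end{equation}
This is standard, and we recall the reason. Splitting the exponential into two equal factors and substituting $s=|z|^2u$ gives $g_T(z)\leq c|z|^{1-d}e^{-|z|^2/(4KT)}$ with $c=c(d,K)$. So the contribution of $\{|x-y|\leq\rho\}$ tends to $0$ with $\rho$, uniformly in $x$ and $T$. The Kato condition also bounds the $|\mu|$-mass of small balls, and hence of unit cubes, uniformly in their position. Thus $S=\sup_x\int e^{-|x-y|^2/(8K)}|\mu|(dy)$ is finite. The contribution of $\{|x-y|>\rho\}$ is at most $cS\rho^{1-d}e^{-\rho^2/(8KT)}$, which tends to $0$ with $T$.

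\medskip

Let $\nu^x_\eps$ be the law of $\{X_{\eps t},\,0\leq t\leq 1\}$ under $\bP_x$, on the space $C([0,1],\bR^d)$ with the uniform norm. Put $I_x(h)=\frac12\int_0^1|\dot h(t)|^2dt$ if $h$ is absolutely continuous with $h(0)=x$, and $I_x(h)=\infty$ otherwise. The following is \cite[Theorem 2.1]{CFZ}.

\begin{theorem}\label{T:2.1}
Let $x\in\bR^d$. For all closed sets $F$ and open sets $G$ in $C([0,1],\bR^d)$,
$$
\limsup_{\eps\downarrow 0}\eps\log\nu^x_\eps(F)\leq-\inf_FI_x,\qquad
\liminf_{\eps\downarrow 0}\eps\log\nu^x_\eps(G)\geq-\inf_GI_x .
$$
\end{theorem}

Both this theorem and \eqref{e:1.3} rest on the following quadratic version of Khasminskii's lemma, which uses only the Markov property.

\begin{lemma}\label{L:2.2}
Let $f\geq 0$ be a bounded Borel function and let $T>0$. If
$$
\theta:=\sup_{x\in\bR^d}\bE_x\int_0^T\frac{f(X_s)}{\sqrt s}\,ds<1,
$$
then for all $x\in\bR^d$ and $0<t\leq T$,
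\begin{equation}\label{e:2.2}
\bE_x\exp\bigg(\frac1t\Big(\int_0^tf(X_s)ds\Big)^2\bigg)\leq\frac1{1-\theta}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $M$ be the supremum of the left side of \eqref{e:2.2} over $x\in\bR^d$ and $0<t\leq T$. It is finite because $f$ is bounded. Fix $t$ and put $R_s=\int_s^tf(X_u)du$. For $0<s<t$, the inequality $2z\leq 1+z^2\leq e^{z^2}$ with $z=\sqrt s\,R_s/t$ gives $2R_s/t\leq s^{-1/2}e^{sR_s^2/t^2}$. Moreover $\frac1t+\frac s{t^2}\leq\frac1{t-s}$. Hence, by the chain rule,
$$
e^{R_0^2/t}=1+\int_0^tf(X_s)\,\frac{2R_s}{t}\,e^{R_s^2/t}\,ds
\leq 1+\int_0^t\frac{f(X_s)}{\sqrt s}\,e^{R_s^2/(t-s)}\,ds .
$$
By the Markov property, the conditional expectation of $e^{R_s^2/(t-s)}$ given $\{X_u,\,u\leq s\}$ is at most $M$. Taking expectations and then the supremum over $x$ and $t$, we get $M\leq 1+\theta M$.
\qed

\begin{proposition}\label{P:2.3}
For every $L>0$ there is $T_L\in(0,1]$ such that, for all $x\in\bR^d$ and $0<t\leq T_L$,
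$$
\bE_x\exp\Big(\frac Lt\sup_{s\leq t}|A_s|^2\Big)\leq 2 .
$$
\end{proposition}

\noindent{\bf Proof.}
By \eqref{e:2.1} we can choose $T=T_L$ with $\sqrt L\,\kappa(T)\leq 1/2$. The function $f_n=\varphi_n*|\mu|$ dominates $|b^{(n)}|$, and it is bounded because unit cubes have uniformly bounded $|\mu|$-mass. By \eqref{e:1.2} and Tonelli's theorem,
$$
\bE_x\int_0^T\frac{f_n(X_s)}{\sqrt s}\,ds\leq(g_T*f_n)(x)=\big(\varphi_n*(g_T*|\mu|)\big)(x)\leq\kappa(T).
$$
So Lemma \ref{L:2.2} applies to $\sqrt Lf_n$ with $\theta\leq 1/2$, for every $n$. Now fix $x$ and $t\leq T$. Along a subsequence, the convergence in Definition \ref{D:1.2}(a) holds $\bP_x$-a.s.\ uniformly on $[0,t]$. Along that subsequence $\sup_{s\leq t}|A_s|\leq\liminf_n\int_0^tf_n(X_s)ds$, and Fatou's lemma finishes the proof.
\qed

\noindent{\bf Proof of Theorem \ref{T:2.1}.}
By Schilder's theorem \cite[Theorem 5.2.3]{DZ}, the laws of $\{x+W_{\eps t},\,0\leq t\leq 1\}$ satisfy the two stated bounds, and $I_x$ has compact level sets. By \cite[Theorem 4.2.13]{DZ}, the bounds pass to $\nu^x_\eps$ if the two families are exponentially equivalent, that is, if
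$$
\lim_{\eps\downarrow 0}\eps\log\bP_x\Big(\sup_{s\leq\eps}|A_s|>\delta\Big)=-\infty\qquad\hbox{for every }\delta>0 .
$$
By Proposition \ref{P:2.3} and Markov's inequality, this probability is at most $2e^{-L\delta^2/\eps}$ for $\eps\leq T_L$, and $L$ is arbitrary.
\qed

\section{Small time asymptotics}\label{S:3}

We now prove the main theorem, \cite[Theorem 3.1]{CFZ}. From Section \ref{S:2} we need only Proposition \ref{P:2.3}.

\begin{theorem}\label{T:3.1}
For every $D>0$,
$$
\lim_{t\downarrow 0}\ \sup_{|x-y|\leq D}\Big|\,t\log q(t,x,y)+\frac{|x-y|^2}{2}\Big|=0 .
$$
\end{theorem}

The theorem follows from a two-sided estimate that holds for all $x$ and $y$. Its upper half was obtained in \cite{CFZ} by summing the perturbation series.

\begin{proposition}\label{P:3.2}
For every $\delta\in(0,1)$ there are $C\geq 1$ and $T\in(0,1]$ such that, for all $0<t\leq T$ and $x,y\in\bR^d$,
$$
C^{-1}t^{-d/2}e^{-(1+\delta)|x-y|^2/(2t)}\leq q(t,x,y)\leq Ct^{-d/2}e^{-(1-\delta)|x-y|^2/(2t)} .
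$$
\end{proposition}

\noindent{\bf Proof.}
Fix $\eta\in(0,1)$ and put $L=K/\eta^2$. Let $t\leq T_L$ and $r=t/(1+\eta)$. For $a>0$ define
$$
\Phi(a)=\bE_x\exp\Big(-\frac{|X_r-y|^2}{2ar}\Big),\qquad
\Psi(a)=\bE_x\exp\Big(-\frac{|x+W_r-y|^2}{2ar}\Big).
$$
The second expectation is a convolution of two Gaussians, so
\begin{equation}\label{e:3.1}
\Psi(a)=\Big(\frac a{1+a}\Big)^{d/2}\exp\Big(-\frac{1+\eta}{1+a}\cdot\frac{|x-y|^2}{2t}\Big).
\end{equation}
The first one controls $q$: inserting \eqref{e:1.2} in the Chapman--Kolmogorov identity $q(t,x,y)=\bE_x\,q(\eta r,X_r,y)$ gives
\begin{equation}\label{e:3.2}
K^{-1}\Phi(\eta/K)\leq(\eta r)^{d/2}q(t,x,y)\leq K\Phi(K\eta).
\end{equation}

To compare $\Phi$ and $\Psi$, let $U$ and $V$ be the vectors $X_r-y$ and $x+W_r-y$, in either order. They differ by $\pm A_r$, so $|U|^2\geq\frac12|V|^2-|A_r|^2$. If $a\geq\eta/(2K)$, then $1/(2a)\leq\eta L$, and therefore
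$$
e^{-|U|^2/(2ar)}\leq e^{-|V|^2/(4ar)}\,e^{|A_r|^2/(2ar)}
\leq\Big(e^{-|V|^2/(4ar)}\Big)^{1-\eta}\Big(e^{L|A_r|^2/r}\Big)^{\eta}.
$$
By H\"older's inequality and Proposition \ref{P:2.3}, for all such $a$,
\begin{equation}\label{e:3.3}
\Phi(a)\leq 2\,\Psi(2a)^{1-\eta}\qquad\hbox{and}\qquad\Psi(a)\leq 2\,\Phi(2a)^{1-\eta}.
\end{equation}
Take $a=K\eta$ in the first inequality and $a=\eta/(2K)$ in the second. Then \eqref{e:3.2} yields
$$
K^{-1}\Big(\frac12\Psi\Big(\frac{\eta}{2K}\Big)\Big)^{1/(1-\eta)}\leq(\eta r)^{d/2}q(t,x,y)\leq 2K\,\Psi(2K\eta)^{1-\eta}.
$$
By \eqref{e:3.1}, there is thus a constant $C=C(d,K,\eta)\geq 1$ with
$$
C^{-1}\exp\Big(-\frac{1+\eta}{1-\eta}\cdot\frac{|x-y|^2}{2t}\Big)\leq t^{d/2}q(t,x,y)\leq
C\exp\Big(-\frac{1-\eta^2}{1+2K\eta}\cdot\frac{|x-y|^2}{2t}\Big).
$$
Both coefficients of $|x-y|^2/(2t)$ tend to $1$ as $\eta\downarrow 0$. Choose $\eta$ so that they lie in $[1-\delta,1+\delta]$, and take $T=T_L$.
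\qed

\noindent{\bf Proof of Theorem \ref{T:3.1}.}
By Proposition \ref{P:3.2}, for $t\leq T$ and $|x-y|\leq D$,
$$
\Big|\,t\log q(t,x,y)+\frac{|x-y|^2}{2}\Big|\leq\frac{\delta D^2}{2}+t\log\big(Ct^{-d/2}\big).
$$
Let $t\downarrow 0$ and then $\delta\downarrow 0$.
\qed

\end{document}
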